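\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{propA}[thmA]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Exotic non-leaves: a simpler proof]{A simpler proof that certain exotic open $4$-manifolds are non-leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meni\~no Cot\'on and Schweitzer found a family of exotic open $4$-manifolds, containing uncountably many $\R^4$'s, none of which is a leaf of a $C^2$ codimension one foliation of a compact manifold. We give a simpler proof of their theorem. It follows a single $3$-sphere along a transverse flow, and the only theorems on foliations that it quotes are Reeb's stability theorems.
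\end{abstract}

\maketitle

\section*{Introduction}

An end of a smooth $4$-manifold can be homeomorphic to $S^3\times[0,\infty)$ and yet carry a smooth structure that never repeats itself, as C.H.~Taubes showed \cite{Taubes}. A non-compact leaf in a compact manifold, on the other hand, must pass infinitely often through the same charts. C.~Meni\~no Cot\'on and P.A.~Schweitzer \cite{MS1} turned this contrast into an obstruction. Their family $\mathcal Y$, recalled in Definition~\ref{d:Y}, contains uncountably many smoothings of each finitely punctured closed simply connected $4$-manifold, including $\R^4$. The aim of this note is to give a simpler proof of their main result.

\begin{thmA}[Meni\~no Cot\'on--Schweitzer]\label{main}
If a codimension one foliation of a compact manifold is transversely of class $C^2$, or only $C^{1+\Lip}$, then none of its leaves is diffeomorphic to a member of $\mathcal Y$.
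\end{thmA}

The theorem will follow from two propositions with opposite conclusions. In both, $\FF$ is a transversely oriented codimension one foliation of a closed connected oriented manifold $M$, and $\phi$ is a smooth flow transverse to $\FF$. The limit set $\lim L$ of a leaf $L$ consists of the limits in $M$ of sequences that leave every compact subset of $L$. It is closed and saturated. A {\em lift\/} of a connected subset $K$ of a leaf is a continuous function $\tau:K\to\R$ such that all the points $\phi_{\tau(x)}(x)$ lie in one leaf. If that leaf is contained in $\lim L$, we say that $K$ {\em lifts to\/} $\lim L$.

\begin{propA}\label{p:no}
If $\FF$ is of class $C^{1,0}$ and a leaf $L$ is diffeomorphic to a member of $\mathcal Y$, then no neighborhood of a Taubes like end of $L$ lifts to $\lim L$.
\end{propA}

\begin{propA}\label{p:yes}
If $\FF$ is transversely of class $C^{1+\Lip}$, then every isolated end of every leaf $L$ has a neighborhood that lifts to $\lim L$.
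\end{propA}

We turn to earlier work. J.~Sondow \cite{Sondow} asked which manifolds are leaves. Every open surface is one, by J.~Cantwell and L.~Conlon \cite{CC-surface}, while E.~Ghys \cite{Ghys} and T.~Inaba, T.~Nishimori, M.~Takamura and N.~Tsuchiya \cite{INTT} found $3$-manifolds that are non-leaves in codimension one. The proof of Theorem~\ref{main} in \cite{MS1} follows Ghys. It first shows that the leaf is proper, in three cases, one of which needs Schweitzer's extension \cite{Schweitzer} of Novikov's theorem. Dippolito's octopus decomposition and Hector's trivialization lemma then show that the leaves diffeomorphic to it form an open set fibering over the circle, and the generalized Kopell lemma of \cite{CC-PB} gives a contradiction. In \cite[Section~2]{MS2} the same authors give a second argument for proper leaves, which rests on the theory of levels and on Duminy's theorem \cite{CC-Duminy}.

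None of these tools is used here, and no result of \cite{MS1,MS2} is assumed. Several ideas are borrowed, however. The two lemmas of Section~\ref{s:exotic} are versions of arguments of L.~Taylor \cite[Section~5]{Taylor} and of \cite{MS1}, where Taubes' theorem is already applied to two lifts of a collar. Lemma~\ref{l:balls} uses the recurrence step in Novikov's argument \cite{Novikov,Schweitzer}; for our spheres that step gives a contradiction at once, so no Reeb component has to be built. The conclusion of Proposition~\ref{p:yes} belongs to the Poincar\'e--Bendixson theory of \cite{CC-PB}, and a version for fibered open sets is in \cite[Section~2]{MS2}. Our proof of it uses the distortion estimate of Denjoy, Schwartz and Sacksteder \cite{Sacksteder}, and shares with Duminy's proof the idea of attaching a number to an end by summing distortions. The simplification has two sources. Proposition~\ref{p:no} treats proper and non-proper leaves, and all topological types, by one argument. Proposition~\ref{p:yes} is obtained directly from an inequality for a ratio of two lengths.

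The note has three sections:
\begin{itemize}
\item Section~\ref{s:exotic} lists the quoted facts about $4$-manifolds and derives two lemmas from them.
\item Section~\ref{s:fol} contains the proofs of the two propositions and of the theorem.
\item Section~\ref{s:final} comments on the role of the hypotheses.
\end{itemize}

\section{Exotic structures on the ends of $4$-manifolds}\label{s:exotic}

All $4$-manifolds are oriented. Spheres and balls are topological, and the spheres, including the boundaries of balls, are bicollared. By Whitney's smoothing theorem, there is no harm in reading ``smooth'' as $C^1$. We write $E_8$ and $H$ for the usual unimodular forms.

\begin{thm}[Brown \cite{Brown}, Freedman \cite{Freedman}, Quinn \cite{Quinn}; see \cite{FQ}]\label{t:top}\leavevmode
\begin{enumerate}
\item A $3$-sphere in $S^4$ bounds a ball on each side, and the region between two disjoint $3$-spheres is homeomorphic to $S^3\times[0,1]$.
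\item A closed simply connected $4$-manifold with $H_2=0$ is homeomorphic to $S^4$.
\item A homeomorphism of smooth $4$-manifolds is isotopic to one that is a diffeomorphism near a given properly embedded smooth ray.
\end{enumerate}
\end{thm}

An end is {\em periodic\/} if it has a neighborhood $V$ and a smooth embedding $h:V\to V$ such that the sets $h^n(V)$ form a neighborhood base of the end.

\begin{thm}[Taubes \cite{Taubes}]\label{t:Taubes}
Suppose that a smooth simply connected $4$-manifold has just one end, which is homeomorphic to $S^3\times(0,\infty)$ and periodic. If its intersection form is definite, then the form is diagonalizable.
\end{thm}

\begin{thm}[Furuta \cite{Furuta}]\label{t:Furuta}
If $\pm2mE_8\oplus nH$, with $m>0$, is the intersection form of a closed smooth spin $4$-manifold, then $n>2m$.
\end{thm}

\begin{defn}[Taylor \cite{Taylor}]
Let $E$ be a smoothing of $\R^4$, and consider the embeddings of a closed $4$-ball in $E$ that are smooth near some boundary point. The {\em Taylor index\/} $\gamma(E)\leq\infty$ is the least bound such that the interior of each of these balls embeds smoothly in a closed smooth spin $4$-manifold with form $nH$, for some $n\leq\gamma(E)$.
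\end{defn}

\begin{defn}[\cite{MS1}]\label{d:M}
Let $E$ be a smoothing of a once punctured closed $4$-manifold. We write $E\in\mathcal M$ if, for some $s\geq1$, the $s$-fold end sum $\natural^sE$ has its end diffeomorphic to that of a smoothing $N$ of a once punctured closed simply connected $4$-manifold whose form is definite and not diagonalizable. An end diffeomorphic to the end of some $E\in\mathcal M$ is {\em Taubes like}.

We write $E\in\mathcal R$ if, moreover, $E$ is homeomorphic to $\R^4$, $\gamma(E)<\infty$, and $N$ can be chosen spin with form $-2kE_8$ for some $k\geq1$. Reversing orientations gives the family $\overline{\mathcal R}\subset\mathcal M$.
\end{defn}

\begin{notation}\label{n:levels}
Fix $E\in\mathcal M$, with $s$ and $N$ as above. Identify a closed neighborhood of the end of $E$ topologically with $S^3\times[0,\infty)$, using polar coordinates if $E$ is homeomorphic to $\R^4$. By Theorem~\ref{t:top}(3), we may assume that the identification is smooth near a tube $D\times[0,\infty)$, where $D$ is a round $3$-disk. Let $\Sigma^r=S^3\times\{r\}$, and let $E^r$ be the compact region that it bounds.

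The end sum does not depend on the rays used to form it \cite{CG}. We form $\natural^sE$ by deleting the tube from each of $s$ copies of $E$, deleting $s$ radial tubes from the standard $\R^4$, and gluing level by level. Its end is then again a topological product. The level sphere $\Sigma^r_s$ bounds the boundary connected sum $E^r_s$ of $s$ copies of $E^r$. Choose $r_0>0$ so that the levels $r\geq r_0$ lie in the part of the end shared with $N$. For these $r$ the sphere $\Sigma^r_s$ also bounds a compact region $N^r\subset N$, whose complement is an open collar. Thus $N^r$ is simply connected and has the same form as $N$.
\end{notation}

\begin{defn}
A {\em copy\/} of a compact subset $K$ of a smooth $4$-manifold is its image under a given orientation preserving smooth embedding of a neighborhood of $K$. A copy of $\Sigma^r$ has an {\em inner\/} side, corresponding to $E^r$, and an {\em outer\/} side. Two disjoint copies of $\Sigma^r$ are {\em parallel\/} if they bound a region homeomorphic to $S^3\times[0,1]$ that lies on the outer side of one and on the inner side of the other.
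\end{defn}

\begin{lemma}\label{l:parallel}
For $r\geq r_0$, no smooth $4$-manifold contains two parallel copies of $\Sigma^r$.
\end{lemma}

\begin{proof}
Let $C$ be the region between two parallel copies. Near each of them it contains a piece of the tube. Since the copies are equally oriented, these pieces extend to a smooth tube $D\times[0,1]$ across $C$. Sum $s$ copies of $C$ along this tube, just as the end sum was formed. The result $C_s$ is a region between two copies of $\Sigma^r_s$.

The complement of the tube in $C$ is simply connected, by general position, and acyclic, by excision. So $C_s$ is simply connected and has the homology of $S^3$. Capping it with two balls and applying Theorem~\ref{t:top}(2) and (1), we see that $C_s$ is homeomorphic to $S^3\times[0,1]$. Now form
\[
N^r\cup C_s\cup C_s\cup\cdots,
\]
using the given neighborhoods of the copies of $\Sigma^r_s$ to make the gluings smooth. This manifold is homeomorphic to $N$ and has a periodic end, which Theorem~\ref{t:Taubes} forbids.
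\end{proof}

\begin{lemma}\label{l:packing}
If $E\in\mathcal R\cup\overline{\mathcal R}$ and $r\geq r_0$, then $E$ does not contain infinitely many disjoint copies of the ball $E^r$.
\end{lemma}

\begin{proof}
Suppose that $E$ contains $ms$ disjoint copies. Joining them in groups of $s$ by smooth $1$-handles, attached along the disks $D\times\{r\}$, gives $m$ disjoint copies of $E^r_s$. These lie in the interior of some larger ball $E^{r'}$, which embeds in a closed smooth spin manifold with form $nH$, $n\leq\gamma(E)$. In that manifold, replace each copy of $E^r_s$ by $N^r$. The result is closed, smooth and spin, with form $\pm2mkE_8\oplus nH$. Theorem~\ref{t:Furuta} gives $2mk<\gamma(E)$, which bounds $m$.
\end{proof}

\section{Exotic ends and foliations}\label{s:fol}

\subsection{The Family $\mathcal Y$}

\begin{defn}[\cite{MS1}]\label{d:Y}
Let $Y$ be a smoothing of the complement of a finite non-empty set in a closed connected simply connected topological $4$-manifold. Then $Y\in\mathcal Y$ if either
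\begin{enumerate}
\item $Y\in\mathcal R\cup\overline{\mathcal R}$, or
\item $Y$ has a Taubes like end and is not homeomorphic to $\R^4$.
\end{enumerate}
\end{defn}

In both cases $Y$ has a Taubes like end, and the complement of some compact subset of $Y$ is homeomorphic to a finite disjoint union of cylinders $S^3\times\R$.

\subsection{Lifts along the Transverse Flow}

Let $M$, $\FF$ and $\phi$ be as in the Introduction. We always assume that $\FF$ is of class $C^{1,0}$, that is, tangent to a continuous hyperplane field. It is {\em transversely\/} $C^{1+\Lip}$ if, in addition, the changes of transverse coordinate have locally Lipschitz derivatives. A {\em flow box\/} is a chart in which the plaques are horizontal and the orbits of $\phi$ are vertical; we take it relatively compact in a larger such chart. Projection along the flow from one plaque to another is an orientation preserving $C^1$ diffeomorphism.

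We use Reeb's two stability theorems \cite{Candel-Conlon}. The local one says that a compact simply connected submanifold of a leaf extends, along the flow, to a product family of submanifolds of the nearby leaves. The global one says that if one leaf of $\FF$ is compact and simply connected, then all leaves are compact.

Let $K$ be a $3$-sphere or a $4$-ball in a $4$-dimensional leaf, and fix $x_0\in K$. The map $(x,t)\mapsto\phi_t(x)$ is locally injective on $K\times\R$, and it pulls $\FF$ back to a foliation transverse to the lines $\{x\}\times\R$. The lifts of $K$ are the leaves that are graphs over $K$, so distinct lifts differ at every point. By local stability, lifts fill a neighborhood of any given lift. A pointwise limit of lifts is a lift if it is everywhere finite, since locally it is a limit of plaques. It follows that the lifts form a continuous, strictly increasing family $\tau_t$, indexed by the values $t=\tau_t(x_0)$ in an open interval $\Lambda\ni0$.

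Let $K_t$ be the image of $x\mapsto\phi_{\tau_t(x)}(x)$, and call $K_t$ {\em embedded\/} if this map is injective. We need two simple facts.
\begin{enumerate}
\item[(a)] If $K_a$ is embedded, then it is a copy of $K$, and the $K_t$ with $t$ near $a$ are embedded and pairwise disjoint. Indeed, a locally injective map that is injective on a compact set is injective near that set.
\item[(b)] If distinct parameters $t_n$ converge in $\Lambda$ and all the $K_{t_n}$ lie in one leaf, then they leave every compact subset of that leaf. Indeed, such a subset meets only finitely many plaques of each flow box.
\end{enumerate}

\subsection{The Proof of Proposition \ref{p:no}}

Identify $L$ with $Y\in\mathcal Y$, and identify the given end with the end of some $E\in\mathcal M$. If $Y\in\mathcal R\cup\overline{\mathcal R}$, take $E=Y$. Suppose that a neighborhood of this end lifts to $\lim L$, and choose $r\geq r_0$ so large that $\Sigma=\Sigma^r$ lies in that neighborhood. Let $\Sigma_t$, $t\in\Lambda$, be its lifts. If $\Sigma_b$ bounds a ball, we index the lifts of that ball by the parameters of their boundaries.

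\begin{lemma}\label{l:balls}
Let $P\subset\Lambda$ be an interval on which all the $\Sigma_t$ are embedded. Suppose that $\Sigma_b$ bounds a ball $B$ in its leaf for some $b\in P$. Then $B$ has an embedded lift $B_t$, bounded by $\Sigma_t$, for every $t\in P$. Two of these balls are disjoint whenever their boundaries are disjoint.
\end{lemma}

\begin{proof}
We prove the last assertion first, for any two embedded lifts of $B$. If they meet and have disjoint boundaries, then they lie in one leaf, and either they are nested or they cover that leaf. In the first case their boundaries are parallel, by Theorem~\ref{t:top}(1) and because both balls lie on the inner side, or both on the outer side, of their boundaries. This contradicts Lemma~\ref{l:parallel}. In the second case the leaf is homeomorphic to $S^4$, and global stability would make $L$ compact.

Let $P'$ be the largest interval with $b\in P'\subset P$ on which $B_t$ exists and is embedded. By (a), it is open in $P$. If $P'\neq P$, then $P'$ has an endpoint $a\in P\setminus P'$, say with $a<b$. By (a) the spheres $\Sigma_t$ are pairwise disjoint for $t$ in some interval $(a,a+\varepsilon)\subset P'$, and hence so are the balls $B_t$. Let $f(x,t)\in B_t$ be the point obtained from $x\in B$. Then $f$ is injective on $B\times(a,a+\varepsilon)$.

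Suppose that, for some $x$, the flow time from $x$ to $f(x,t)$ tends to $-\infty$ as $t\downarrow a$. The limit set of this backward orbit is invariant under $\phi$, so it contains a point $p\notin\Sigma_a$. A small plaque through $p$ then misses $\Sigma_t$ for all $t$ near $a$, and it meets $B_t$ for a sequence of values $t\downarrow a$. Being connected, it lies in all these balls, although they are disjoint.

So all the flow times have finite limits, and the lift $B_a$ exists. Suppose that $f(x,a)=f(x',a)$. Flowing forward from this point for a short time, we reach a point $f(x,t)=f(x',t')$ with $t,t'\in(a,a+\varepsilon)$. Hence $x=x'$. Thus $B_a$ is embedded and $a\in P'$, a contradiction.
\end{proof}

Now let $A=\{t\in\Lambda:\Sigma_t\subset L\}$. Some lift of $\Sigma$ lies in $\lim L$, so $A$ has an accumulation point in $\Lambda$. After reversing the flow if necessary, we may let $a\geq0$ be the least non-negative one.

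If $t\geq0$ and $A\cap[0,t]$ is finite, then $\Sigma_t$ is embedded. To see this, note that for each $x\in\Sigma$ the orbit segment from $x$ to $\phi_{\tau_t(x)}(x)$ visits $L$ exactly $\#(A\cap[0,t])$ times. If the segments from two distinct points had the same endpoint, one would be a proper terminal part of the other. The longer one starts on $L$, so it would have more visits.

Therefore $\Sigma_t$ is embedded for $0\leq t<a$. If $A\cap[0,a]$ is infinite, put $P=[0,a)$. Otherwise $\Sigma_a$ is embedded too, and by (a) we can take for $P$ an open interval containing $[0,a]$. In both cases $P$ is an interval of embedded lifts that contains $0$ and a sequence of distinct $t_n\in A$ converging to $a$. By (b), we may pass to a subsequence for which the spheres $\Sigma_{t_n}$ are pairwise disjoint and all lie in one cylindrical end $S^3\times\R$ of $L$.

By Theorem~\ref{t:top}(1), each of them either bounds a ball or separates the two ends of the cylinder. Among three separating spheres, two would have their outer sides facing the same way and would be parallel. So, by Lemma~\ref{l:parallel}, some $\Sigma_{t_n}$ bounds a ball in $L$.

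Lemma~\ref{l:balls} now gives balls $B_t$ for all $t\in P$. In particular $L$ is the union of the ball $B_0$ and the collar $S^3\times[r,\infty)$, so it is homeomorphic to $\R^4$. By Definition~\ref{d:Y}, we have $Y=E\in\mathcal R\cup\overline{\mathcal R}$ and $B_0=E^r$. The balls $B_{t_n}$ are then infinitely many disjoint copies of $E^r$ in $E$, contrary to Lemma~\ref{l:packing}.
\qed

\subsection{The Proof of Proposition \ref{p:yes}}

Let $\e$ be an isolated end of $L$ and put $X=\lim L$. If $X$ meets $L$, then it contains $L$, and $\tau=0$ is the required lift. So assume that $X\cap L=\emptyset$.

For $x\in L$, let $\sigma^+(x),\sigma^-(x)\in(0,\infty]$ be the times that the forward and backward orbits of $x$ take to reach $X$. Since $X$ is closed and saturated, the set where $\sigma^\pm$ is finite is open, and $\pm\sigma^\pm$ lifts each of its components to $X$. We must show that one of the two functions is finite near $\e$.

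Points tending to $\e$ approach $X$. So, for each $\varepsilon>0$, the open sets $\{\sigma^+<\varepsilon\}$ and $\{\sigma^-<\varepsilon\}$ cover a neighborhood of $\e$. If they are disjoint near $\e$ for some $\varepsilon$, then one of them contains a connected neighborhood of $\e$, and we are done. We may therefore assume that
\begin{equation}\label{e:short}
\sigma^+(x_n)+\sigma^-(x_n)\to0\quad\text{for some sequence }x_n\to\e.
\end{equation}

\smallskip
\noindent{\em Gaps.} Cover $M$ by finitely many flow boxes, and let $T$ be the disjoint union of their spaces of plaques. It is a finite union of open intervals, of finite total length $|T|$. We also regard $X$ as a closed subset of $T$. By compactness, the changes of transverse coordinate are given by a finite set $\Gamma$, closed under inverses, of increasing holonomy maps $g$ between open subintervals of $T$, with each $\log g'$ Lipschitz. Let $c$ be a common Lipschitz constant. Joining $y$ to $g(y)$, for $g\in\Gamma$, makes the set $G\subset T$ of plaques of $L$ into a connected locally finite graph. It is quasi-isometric to $L$ and has the same ends.

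A {\em gap\/} is a component of $T\setminus X$. Call it {\em special\/} if its closure contains an endpoint of a component of $T$ or of the domain of some $g\in\Gamma$. Only finitely many gaps are special. Any other gap has both endpoints in $X$, and each $g\in\Gamma$ defined at one of its points maps the whole of it onto a gap.

For $y\in G$, let $I_y$ be the gap containing $y$. The set $G$ accumulates only on $X$. So we can let $J_y$ be the open interval from $y$ to the next point of $G$ in $I_y$, or to the right endpoint of $I_y$ if there is no next point. The intervals $J_y$ are pairwise disjoint, and hence $\sum_{y\in G}|J_y|\leq|T|$. Put
\[
u(y)=|J_y|/|I_y|.
\]
If $z=g(y)$ and $I_y$ is not special, then $I_z=g(I_y)$ and $J_z=g(J_y)$. The mean value theorem gives
\begin{equation}\label{e:log}
|\log u(z)-\log u(y)|\leq c\,|I_y|.
\end{equation}
We shall use this inequality twice.

\smallskip
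\noindent{\em The function $u$ has a limit at $\e$.} Since $u(y)|I_y|=|J_y|$, inequality \eqref{e:log} implies that $|u(z)-u(y)|\leq ce^{c|T|}|J_y|$. The same holds with $y$ and $z$ exchanged if $I_z$ is not special. If both gaps are special, then $u(y)+u(z)\leq(|J_y|+|J_z|)/\delta$, where $\delta$ is the least length of a special gap. So there is a constant $c'$ such that
\[
|u(z)-u(y)|\leq c'\,(|J_y|+|J_z|)
\]
for every edge of $G$. Summing along simple paths, we find that the oscillation of $u$ on a connected subgraph is at most $2c'\sum|J_y|$, the sum being over its vertices. For small connected neighborhoods of $\e$ this is a tail of a convergent series. Hence $u$ has a limit $u(\e)$.

\smallskip
\noindent{\em The limit is positive.} Since $\e$ is isolated, there is a finite set $F\subset G$ such that a component $G_\e$ of $G\setminus F$ has $\e$ as its only end. In \eqref{e:short} we may suppose that the $x_n$ converge to a point inside one flow box. It follows that $G_\e$ meets arbitrarily short gaps, and so infinitely many.

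Join two of the gaps meeting $G_\e$ if some $g\in\Gamma$ takes a point of one to a point of the other. The resulting graph is infinite and connected. It is locally finite, because $g$ maps the intersection of a gap with its domain into a single gap. By K\"onig's lemma it contains a ray $I_0,I_1,\dots$ of distinct gaps. After dropping finitely many, we may assume that none is special or meets $F$. Then $I_{n+1}=g_n(I_n)$ for some $g_n\in\Gamma$.

Choose $y_0\in I_0\cap G_\e$ and set $y_{n+1}=g_n(y_n)$. This is a simple path that avoids $F$, so it stays in $G_\e$ and converges to $\e$. The gaps $I_n$ are disjoint, so \eqref{e:log} gives $u(y_n)\geq e^{-c|T|}u(y_0)$ for all $n$. Thus $u(\e)>0$.

\smallskip
It follows that $|I_y|=|J_y|/u(y)\to0$ as $y\to\e$. For $y$ near $\e$ the gap $I_y$ is therefore not special, and has both endpoints in $X$. So $\sigma^+$ and $\sigma^-$ are both finite near $\e$.
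\qed

\subsection{Proof of Theorem \ref{main}}

Suppose that a leaf $L$ is diffeomorphic to some $Y\in\mathcal Y$. We may take $M$ connected and closed. (If boundary is allowed, take the usual double; reflecting a $C^{1+\Lip}$ germ in a fixed endpoint gives a $C^{1+\Lip}$ germ.) Pass to a finite cover on which $M$ is oriented and $\FF$ is transversely oriented. Since $L$ is simply connected, the leaves over it are still diffeomorphic to $Y$. Such a leaf has an isolated Taubes like end, for which Propositions~\ref{p:no} and~\ref{p:yes} contradict each other.
\qed

\section{Final comments}\label{s:final}

Transverse differentiability was used only for inequality \eqref{e:log}. The case $\tau=0$ of Proposition~\ref{p:no} recovers the fact, proved in \cite{MS1}, that a leaf of a $C^{1,0}$ foliation diffeomorphic to a member of $\mathcal Y$ must be proper. We have not reproved the fibration over the circle obtained there, since the theorem does not need it, and our argument does not decide whether such $C^{1,0}$ leaves exist.

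The finiteness of the Taylor index entered only in the last sentence of the proof of Proposition~\ref{p:no}. Without it, the argument shows the following. If a smoothing of $\R^4$ in $\mathcal M$ is a leaf of a transversely $C^{1+\Lip}$ codimension one foliation of a compact manifold, then it contains infinitely many disjoint copies of each of its compact subsets.

\end{document}
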